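# Optimal barriers to chaotic advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The least control velocity that stops chaotic transport along a chain of oscillating rolls is determined asymptotically. It is exponentially small in the forcing frequency, while the known explicit control terms decay only as a power. It is approached by adding to the stream function a term that depends only on time and on the coordinate across the channel. Under any weaker control some tracers escape to infinity. A term of the same type and order confines every tracer to a single roll.

## 1 Introduction

Tracers in a laminar, time periodic flow can follow chaotic paths (Aref (1984)). A standard example is a chain of convection rolls oscillating sideways. The oscillation splits the separatrices between the rolls, and tracers wander along the channel (Solomon and Gollub (1988); Camassa and Wiggins (1991)).

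Benzekri et al. (2006a) stopped this transport with the local control method of Vittot et al. (2005). For rolls of speed $\alpha$ oscillating with amplitude $\epsilon$, their control has order $\alpha^2\epsilon$ and creates an exact barrier at every second roll boundary. The controls of Benzekri et al. (2006b) and Bachelard et al. (2007), which also promote mixing, have the same order and the same barriers. Related constructions for plasmas are due to Tronko et al. (2009). Perturbative methods have been used to maximize the flux across a separatrix (Balasuriya (2005)) and to steer invariant manifolds (Balasuriya and Padberg-Gehle (2014)).

Averaging reduces a fast forcing to an exponentially small remainder (Neishtadt (1984); Treschev (1997)), which suggests that far weaker controls exist. However, that remainder depends on both space variables, and it gives no lower bound on the control.

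The aim of this paper is to find the smallest control. The model is the stream function
$$\Psi=\alpha\sin(x+p(t))\sin y,\qquad p(t)=\epsilon\sin t,\qquad 0\le y\le\pi,$$
where small $\alpha$ corresponds to fast forcing. Controlled tracers obey
$$\dot x=-\Psi_y+v_1,\qquad \dot y=\Psi_x+v_2. \tag{1}$$
A control is any continuous field $v(x,y,t)$ that is locally Lipschitz in $(x,y)$. It need not be periodic or incompressible. Its size is
$$\|v\|=\sup\,\big(|v_1|+|v_2|/\sin y\big),$$
where the weight forces tangency to the walls. Adding a term $f(y,t)$ to $\Psi$ gives $v=(U,0)$ with $U=-f_y$, and then $\|v\|=\sup|U|$.

A barrier is a smooth, time periodic curve that joins the two walls and is carried by the flow. We denote by $u_*$ the infimum of $\|v\|$ over the controls for which every trajectory is bounded.

Without control, a roll boundary splits into an unstable and a stable manifold. These are graphs $x=\varphi^-(y,t)$ and $x=\varphi^+(y,t)$, constructed in Sec. 2.1. With $\mathcal J_0$ the Bessel function, set
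$$J=|\mathcal J_0(\epsilon)|,\qquad S=\operatorname{sech}\frac{\pi}{2\alpha J},\qquad \mu=\frac{\alpha J}{\pi}\max_t|\varphi^--\varphi^+|_{y=\pi/2}.$$

**Theorem.** *Fix $\alpha_1>0$, a compact set $K\subset[0,\infty)$ containing no zero of $\mathcal J_0$, and $0<\eta<1$. There are $\delta>0$ and a constant $C$ independent of $\eta$ such that the following holds for $0<\alpha\le\alpha_1$, $\epsilon\in K$ and $0<\alpha\epsilon\le\delta$.*

*(a) $|\mu-\epsilon S|\le C\epsilon^3S$.*

*(b) A smooth periodic term $f(y,t)$ with $\sup|f_y|\le(1+\eta)\mu$ creates barriers near $x=0$ (mod $2\pi$).*

*(c) If $K\subset[0,\pi/2)$, a smooth periodic term $f(y,t)$ with $\sup|f_y|\le C\mu$, vanishing outside $\pi/3\le y\le2\pi/3$, creates barriers near $x=0$ (mod $\pi$).*

*(d) For every control with $\|v\|<(1-\eta)\mu$, some tracer satisfies $\limsup_{t\to\infty}x(t)=+\infty$.*

Thus $(1-\eta)\mu\le u_*\le(1+\eta)\mu$. In particular,
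$$u_*\sim\epsilon\,\operatorname{sech}\frac{\pi}{2\alpha\mathcal J_0(\epsilon)}\qquad\text{as }\epsilon\to0,\ \text{uniformly in }0<\alpha\le\alpha_1. \tag{2}$$
The controls in (b) and (c) are of the same type as that of Benzekri et al. (2006a), and are smaller by a factor $O(\alpha^{-2}e^{-\pi/(2\alpha J)})$. A first order Melnikov calculation misses the factor $\mathcal J_0$ in (2), so it overestimates $u_*$ by an unbounded factor when $\alpha\ll\epsilon^2$.

## 2 Control method

As in Bachelard et al. (2007) and Tronko et al. (2009), we choose the barrier and deduce the control from it. Put $a=\alpha\sin y$. By Eq. (1), the graph $x=\varphi(y,t)$ is invariant under the control $(U,0)$ if and only if
$$U=\mathcal U[\varphi]:=\varphi_t+\partial_y[a\sin(\varphi+p)]. \tag{3}$$
The control of Benzekri et al. (2006a) is $\mathcal U[\varphi^0]$, where
$$\varphi^0=-\alpha G(t)\cos y,\qquad G(t)=\int_{\pi/2}^t\sin p(\tau)\,d\tau .$$
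On the midline $y=\pi/2$ it equals $\alpha^2G\cos p$.

To close every roll, the same $U$ must make two graphs $x=A(y,t)$ and $x=\pi+B(y,t)$ invariant. Let $m=p+(A+B)/2$ and $d=(A-B)/2$. The half-difference and half-sum of the two equations (3) are
$$d_t+\partial_y[a\sin m\cos d]=0,\qquad U=m_t-p'+\partial_y[a\cos m\sin d].$$
The first is a conservation law. It is solved by a potential $W$ with $d=W_y$ and $a\sin m\cos d=-W_t$. Define
$$w=(W_t/a,\,W_y),\qquad P(w)=-\arcsin\frac{w_1}{\cos w_2},\qquad Q(w)=\cos P(w)\,\sin w_2 .$$
Take any periodic $W$ for which $w$ is smooth up to the walls, $|w_2|<\pi/2$ and $|w_1|<\cos w_2$. Then the control
$$U=\partial_tP(w)+\partial_y[aQ(w)]-p' \tag{4}$$
has the two disjoint families of barriers
$$x=P(w)-p+W_y,\qquad x=\pi+P(w)-p-W_y\pmod{2\pi}. \tag{5}$$

For example, $W=-\alpha G\sin y$ gives $w=(-\sin p,-\alpha G\cos y)$. Since $|G|\le\epsilon|\cos t|$, this choice is admissible whenever $\epsilon\sqrt{1+\alpha^2}<\pi/2$. It closes all the rolls by an explicit formula. This includes the case $\alpha=0.6$, $\epsilon=0.63$, for which Benzekri et al. (2006a) obtained an exact barrier only at every second boundary.

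The smallest controls come from a different choice: we interpolate between the invariant manifolds of the uncontrolled flow.

### 2.1 Invariant manifolds of the uncontrolled flow

This subsection and the next use Lazutkin's idea of continuing the manifolds to the vicinity of the complex singularities of the separatrix. We follow the form of the method developed by Sauzin (2001) and Baldomá et al. (2012), and prove all the estimates needed.

Constants may depend on $\alpha_1$, on $K$ and on a parameter $L\ge1$, which equals $1$ except in Sec. 2.3. The number $\delta$ is chosen last.

A function is called antiperiodic if it changes sign under $t\to t+\pi$. The uncontrolled flow has the symmetry and the time reversal
$$(x,y,t)\mapsto(x+\pi,\pi-y,t),\qquad (x,y,t)\mapsto(x,\pi-y,\pi-t). \tag{6}$$
We may assume that $\cos p$ has mean $J$. If $\mathcal J_0(\epsilon)<0$, shift $x$ by $\pi$, which replaces $p$ by $p+\pi$. In that case $\epsilon$ is bounded away from zero, so the powers of $\epsilon$ in the estimates below are immaterial. The symmetry (6) carries the resulting barriers back to $x=0$.

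Let $s=\alpha^{-1}\ln\tan(y/2)$, so that
$$a(s)=\alpha\operatorname{sech}\alpha s,\qquad \partial_s=a\,\partial_y,\qquad T(s):=-a'/a=\alpha\tanh\alpha s,\qquad \varphi^0=T(s)G.$$
Near $x=0$ a tracer has $\dot s\approx\cos p$. We remove the oscillating part of this motion by setting
$$\sigma=s-\beta(t),\qquad \beta(t)=\int_0^t(\cos p-J)\,d\tau .$$
The function $\beta$ is odd, $\pi$-periodic and of order $\epsilon^2$. In the variables $(\sigma,t)$ we have $\mathcal U[\varphi]=\mathcal L\varphi-N(\varphi)$, where
$$\mathcal L\varphi=\varphi_t+J\varphi_\sigma-JT(\sigma)\varphi,$$
$$N(\varphi)=T(s)\sin(\varphi+p)-JT(\sigma)\varphi-[\cos(\varphi+p)-\cos p]\,\varphi_\sigma .$$

We solve $\mathcal U[\varphi]=0$ for real $t$ and for $\sigma$ in the sector
$$\Omega=\{|\operatorname{Im}\sigma|<h-\nu\operatorname{Re}\sigma\},\qquad \nu=\frac1{2L},\quad h=\frac{\pi}{2\alpha}-\kappa,\quad \kappa=\frac1{4\alpha_1}+\Lambda\epsilon .$$
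The large constant $\Lambda$ is fixed below, and the bounds used to fix it do not depend on it. For small $\delta$ we have $\alpha\kappa\le1/2$, so $h\ge1.07/\alpha$.

Let $\rho(\sigma)=\alpha+1/\operatorname{dist}(\sigma,\text{poles of }T)$. Then $\rho\le3/\kappa$ on $\Omega$, and $\rho\le2\alpha$ on the real axis. The identity $|\cosh z|^2=\sinh^2\operatorname{Re}z+\cos^2\operatorname{Im}z$ and the triangle inequality give
$$|T|\le C\rho,\qquad |a|\asymp\rho\,e^{-\alpha|\operatorname{Re}\sigma|},\qquad \rho(\sigma')\le C(1+|\sigma'-\sigma|)\rho(\sigma), \tag{7}$$
the last bound for $\sigma,\sigma'\in\Omega$.

For $g=\sum_k g_k(\sigma)e^{ikt}$ with holomorphic coefficients, put
$$\|g\|_n=\sum_k\sup|g_k|\rho^{-n},$$
and write $g=O_n(b)$ if $\|g\|_n\le Cb$. These norms satisfy $\|g\tilde g\|_{n+n'}\le\|g\|_n\|\tilde g\|_{n'}$. Since $\epsilon\rho\le3/\Lambda$, an $O_1(\epsilon)$ term is $O_0(1/\Lambda)$. Taylor expansion in $\beta$ and Cauchy's inequalities give
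$$T(s)=T(\sigma)+O_2(\epsilon^2),\qquad T'(s)=O_2(1),\qquad a(s)=a(\sigma)\,[1+O_1(\epsilon^2)].$$

Antiperiodic functions have only odd harmonics. On them $\mathcal L$ is inverted by
$$(\mathcal L^{-1}g)_k(\sigma)=\frac1{Ja(\sigma)}\int_\infty^\sigma a(\sigma')\,e^{ik(\sigma'-\sigma)/J}g_k(\sigma')\,d\sigma', \tag{8}$$
taken along the ray $\sigma'=\sigma-\ell(1-i\nu\operatorname{sgn}k)$, $\ell\ge0$. This ray stays in $\Omega$. On it the exponential has modulus $e^{-|k|\nu\ell/J}$, and $|a(\sigma')/a(\sigma)|\le C(1+\ell)$ by (7).

The integral therefore gains a factor $C/|k|$, and the differential equation then bounds the $\sigma$-derivative. So for $n=0,1,2$ the function $\psi=\mathcal L^{-1}g$ obeys
$$\|\psi\|_n+\|\psi_t\|_n+\|\psi_\sigma\|_n\le C\|g\|_n. \tag{9}$$
It is the only bounded solution, because the homogeneous solutions $e^{-ik\sigma/J}/a(\sigma)$ are unbounded.

The residual of $\varphi^0$ is
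$$\mathcal U[\varphi^0]=\cos(\varphi^0+p)\,T'(s)G-T(s)[\sin(\varphi^0+p)-\sin p]=O_2(\epsilon).$$
We look for $\varphi^-=\varphi^0+\psi$, with $\psi$ antiperiodic and
$$\psi=\mathcal L^{-1}\big[N(\varphi^0+\psi)-N(\varphi^0)-\mathcal U[\varphi^0]\big]. \tag{10}$$
The differential of $N$ is
$$N'(\varphi)\xi=\big[T(s)\cos(\varphi+p)-JT(\sigma)+\sin(\varphi+p)\varphi_\sigma\big]\xi-\big[\cos(\varphi+p)-\cos p\big]\xi_\sigma .$$
Use the norm on the left of (9) with $n=2$, and let $\psi$ lie in a ball of radius $C\epsilon$. Both brackets are then $O_1(\epsilon^2)$, hence $O_0(1/\Lambda)$. For large $\Lambda$, Eq. (10) is a contraction of this ball.

The fixed point is real for real $\sigma$, by uniqueness. The time reversal (6) gives a second solution $\varphi^+(\sigma,t)=\varphi^-(-\sigma,\pi-t)$ on $-\Omega$, and
$$\varphi^\pm=\varphi^0+O_2(\epsilon),\qquad \varphi^\pm_\sigma=O_2(\epsilon). \tag{11}$$
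For real $\sigma$ this gives $\varphi^\pm=O(\alpha\epsilon)$ and $\varphi^\pm_\sigma=O(\alpha^2\epsilon)$.

These graphs extend smoothly to the walls. Indeed, $\psi(\sigma+i\pi/\alpha,t)$ also solves (10) on the sector $\Omega\cap(\Omega-i\pi/\alpha)$, so it equals $\psi$ there by the contraction estimate. For $\operatorname{Re}\sigma\ll0$, $\varphi^-$ is thus a bounded holomorphic function of $e^{2\alpha\sigma}=e^{-2\alpha\beta}\tan^2(y/2)$, and the singularity at $y=0$ is removable. Smoothness in $t$ follows from the equation.

The value of $\varphi^-$ at $y=0$ is a periodic orbit with Floquet exponents $\pm\alpha(J+O(\alpha\epsilon))$, attracting along the wall. The graph $\varphi^-$ is its unstable manifold, and so does not depend on $L$ or $\Lambda$. In the same way, $\varphi^+$ is the stable manifold of a periodic orbit on the upper wall.

### 2.2 Size of the splitting

In conservation form, Eq. (3) reads
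$$a(s)\,\mathcal U[\varphi]=\partial_t[a(s)\varphi]+\partial_\sigma F(\varphi),\qquad F(\varphi)=a(s)[\sin(\varphi+p)-\beta'\varphi]. \tag{12}$$
On the rhombus $\Omega_0=\Omega\cap(-\Omega)$ let $\Delta=a(s)(\varphi^--\varphi^+)$. Then $F(\varphi^-)-F(\varphi^+)=c\Delta$ and
$$\Delta_t+\partial_\sigma(c\Delta)=0, \tag{13}$$
where, by (11),
$$c=\int_0^1\cos\big(p+\lambda\varphi^-+(1-\lambda)\varphi^+\big)\,d\lambda-\beta'=J-T(\sigma)GG'+O_2(\epsilon^2).$$

We need a phase $\theta$ with $\theta_t+c\,\theta_\sigma=0$. Writing
$$\theta=t-\frac\sigma J-\frac{T(\sigma)G^2}{2J}+\vartheta$$
cancels the term $TGG'$ and leaves
$$\vartheta_t+J\vartheta_\sigma=q-(c-J)\vartheta_\sigma,$$
with a known $\pi$-periodic function $q=O_2(\epsilon^2)$.

We invert $\partial_t+J\partial_\sigma$ on $\Omega_0$ by integrating the $k$th harmonic along the segment from $ih\operatorname{sgn}k$ to $\sigma$. For $k\ne0$ the kernel is at most $e^{-|k|\nu|\sigma'-\sigma|/(2J)}$, so the bounds (9) hold again. For $k=0$ the derivative is bounded directly by the equation. The primitive is bounded because $\int\rho^2|d\sigma'|\le C$ on every segment in $\Omega_0$.

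Since $c-J=O_0(1/\Lambda)$, we have a contraction for $\vartheta_\sigma$ in the norm $\|\cdot\|_2$ when $\Lambda$ is large. We now fix $\Lambda$. The function $\theta-t$ is $\pi$-periodic and real for real $\sigma$, and
$$\theta=t-\sigma/J+O_0(\epsilon^2),\qquad\theta_t=1+O_1(\epsilon^2),\qquad\theta_\sigma=-1/J+O_2(\epsilon^2). \tag{14}$$

By (13), $\partial_\sigma(c\Delta e^{-ik\theta})=-\partial_t(\Delta e^{-ik\theta})$. Hence the numbers
$$M_k=\frac1{2\pi}\int_0^{2\pi}c\Delta\,e^{-ik\theta}\,dt$$
do not depend on $\sigma$. They vanish for even $k$, by antiperiodicity. For real $\sigma$, the map $t\mapsto\theta$ is a diffeomorphism of the circle, so
$$c\Delta=\theta_tM(\theta),\qquad\Delta=-\theta_\sigma M(\theta),\qquad M(\theta)=\sum_kM_ke^{ik\theta}. \tag{15}$$

To evaluate $M$, note that $N(\varphi^-)=\epsilon T(\sigma)\sin t+O_0(\epsilon^3)$. Apply (8) and subtract the reflected formula for $\varphi^+$. The leading terms combine into
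$$\frac\epsilon J\int_{-\infty}^\infty (aT)(\sigma')\sin\Big(t+\frac{\sigma'-\sigma}J\Big)d\sigma'=\frac{\pi\epsilon S}{J^2}\cos\Big(t-\frac\sigma J\Big).$$
Here the rays are moved to the real axis for real $\sigma$, and the result extends by analyticity. The integral is computed by parts, using $aT=-a'$ and $\int a\,e^{i\sigma/J}d\sigma=\pi S$.

Since $Se^{h/J}\le2$, it follows from (14) that
$$c\Delta=\pi\epsilon S\,\theta_t\cos\theta+O(\epsilon^3)\quad\text{uniformly on }\Omega_0 .$$
The first term contributes $\pi\epsilon S/2$ to $M_{\pm1}$ and nothing to the other coefficients. Letting $\sigma\to ih\operatorname{sgn}k$ shows that the second contributes at most $C\epsilon^3e^{-|k|(h/J-C\epsilon^2)}$.

For small $\delta$ we have $h/J-C\epsilon^2\ge1/\alpha_1$. Also $e^{-h/J}\le CS$. Summing over odd $k$ gives
$$M(\theta)=\pi\epsilon S\,[\cos\theta+O(\epsilon^2)]\quad\text{in the }C^1\text{ norm}. \tag{16}$$
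By (14) and (15),
$$\max M=-\min M=\pi\mu\,[1+O(\alpha^2\epsilon^2)]. \tag{17}$$
This proves (a).

For real $|\sigma|\le L/\alpha$ we also record that
$$|\Delta|\le C\mu,\qquad \mu+|\Delta_\sigma|+|\Delta_t|\le C\epsilon S\le C\alpha^3\epsilon. \tag{18}$$
These follow from (13) and (15)–(17), with Cauchy's inequality for $\theta_{\sigma\sigma}$.

### 2.3 Application to the suppression of transport

Since $\int a\,d\sigma=\pi$, there is $L=L(\eta)$ and a smooth function $\chi(\sigma)$ that rises from $0$ to $1$ within $|\sigma|\le L/\alpha$ and satisfies
$$0\le\chi'\le(1+\eta/2)\,a(\sigma)/\pi .$$
We take the barrier $\varphi=(1-\chi)\varphi^-+\chi\varphi^+$. By Taylor's formula,
$$F(\varphi)=(1-\chi)F(\varphi^-)+\chi F(\varphi^+)+\omega\Delta^2/a(s),$$
where $\omega$ and $\omega_\sigma$ are bounded and vanish for $|\sigma|\ge L/\alpha$. Since $\mathcal U[\varphi^\pm]=0$, Eq. (12) gives the exact control
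$$U=-\frac{\chi'\,\theta_tM(\theta)}{a(s)}+\frac1{a(s)}\,\partial_\sigma\frac{\omega\Delta^2}{a(s)}. \tag{19}$$
By (14) and (17), the first term is at most $(1+\eta/2)(1+C\alpha\epsilon)\mu$ in modulus. By (18), the second is $O(\alpha\epsilon\mu)$. For small $\delta$ we obtain $\sup|U|\le(1+\eta)\mu$, which proves (b) with $f=-\int_0^yU\,dy$.

For small $\epsilon$, Eqs. (14), (16) and (19) give
$$U=-\epsilon S\left[\frac{\pi\chi'}{a}\cos\Big(t-\frac{\ln\tan(y/2)}{\alpha J}\Big)+O(\epsilon)\right].$$
The factor $\pi\chi'/a$ can be taken constant except near the walls. The control is then a shear wave that travels across the channel with the tracers, so that each of them feels a steady push. This is a nonlinear counterpart of the first order flux optimization of Balasuriya (2005).

### 2.4 Application to the confinement in single rolls

Assume $K\subset[0,\pi/2)$. We now interpolate the potential $W$. By the symmetry (6), each of the two pairs
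$$A^\pm(y,t)=\varphi^\pm(y,t),\qquad B^\pm(y,t)=\varphi^\mp(\pi-y,t)$$
solves the two-barrier equations with $U=0$. The lower pair is defined for $y\le2\pi/3$ and the upper pair for $y\ge\pi/3$. Their potentials are
$$W^-=\int_0^yd^-\,dy,\qquad W^+=\int_\pi^yd^+\,dy.$$
Both are antiperiodic. The vectors $w^\pm=(-\sin p,0)+O(\alpha\epsilon)$ lie in a fixed compact subset of the domain of $P$ and $Q$, and $P(w^\pm)=m^\pm$.

On the overlap let $D=W^+-W^-$. We use the variables $(s,t)$ and write $\nabla=(\partial_t,\partial_s)$. With $\tilde c=c+\beta'$,
$$D_s=-\tfrac12[\Delta(s)+\Delta(-s)],\qquad D_t=\tfrac12[(\tilde c\Delta)(s)-(\tilde c\Delta)(-s)].$$
Thus $\nabla D=O(\mu)$. Antiperiodicity gives $D(t)=-\frac12\int_t^{t+\pi}D_t\,d\tau=O(\mu)$. Since $w^+-w^-=\nabla D/a$, Eq. (18) yields
$$w^+-w^-=O(\mu/\alpha),\qquad \nabla(w^+-w^-)=O(\alpha^2\epsilon). \tag{20}$$

Fix a smooth nondecreasing function $\zeta(y)$ that rises from $0$ to $1$ inside $(\pi/3,2\pi/3)$, and set
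$$W=W^-+\zeta D+\alpha g(t)\zeta'(y).$$
The antiperiodic function $g$ will be used to cancel the net flow along the channel. We have
$$w=(1-\zeta)w^-+\zeta w^++e,\qquad e=\big(\dot g\,\zeta'/\sin y,\ \zeta'D+\alpha g\zeta''\big).$$

Suppose that $g,\dot g,\ddot g=O(\mu)$. Then $e$ and $\nabla e$ are $O(\mu)$. Taylor's formula gives
$$(P,Q)(w)=(1-\zeta)(P,Q)(w^-)+\zeta\,(P,Q)(w^+)+R,$$
where $R$ is the sum of a term linear in $e$ and a term quadratic in $w^+-w^-$. The coefficients of these terms are bounded together with their gradients. By (20), $R$ and $\nabla R$ are $O(\mu)$.

Insert this in (4), using $\partial_y(aQ)=Q_s-TQ$. The contributions of the two uncontrolled pairs vanish, and there remains
$$U=a\zeta'\,[Q(w^+)-Q(w^-)]+O(\mu)=O(\mu). \tag{21}$$
Moreover $U=0$ outside the overlap.

It remains to choose $g$. By (4),
$$\int_0^\pi U\,dy=\frac{d\Phi}{dt},\qquad\Phi(t,g,\dot g)=\int_0^\pi[P(w)-p]\,dy,$$
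and $\Phi(t+\pi,-g,-\dot g)=-\Phi(t,g,\dot g)$. Equation (21) with $g=0$ gives $\Phi_t(t,0,0)=O(\mu)$. By antiperiodicity, $\Phi(t,0,0)=O(\mu)$ as well.

For $|g|,|\dot g|\le g_0$, with $g_0$ a small constant, we have $\Phi_{\dot g}\le-1$ because $\partial P/\partial w_1\le-1$. We also have $|\Phi_g|\le C(\alpha\epsilon+g_0)$ because $\partial P/\partial w_2=O(w_2)$. The equation $\Phi=0$ can therefore be written as $\dot g=H(t,g)$, with
$$H(t,0)=O(\mu),\qquad |H_g|\le1/\pi,\qquad H(t+\pi,-g)=-H(t,g).$$
The map $g\mapsto-\frac12\int_t^{t+\pi}H(\tau,g(\tau))\,d\tau$ is a contraction on antiperiodic functions bounded by $g_0$. Its fixed point solves $\dot g=H$, and $g,\dot g=O(\mu)$.

Along this solution $\Phi_t=\Phi_t(t,0,0)+O(|g|+|\dot g|)=O(\mu)$. Differentiating $\Phi=0$ therefore gives $\ddot g=O(\mu)$. Hence (21) applies, and $\int_0^\pi U\,dy=0$. The term $f=-\int_0^yU\,dy$ vanishes outside the overlap and creates both families (5). This proves (c).

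### 2.5 Transport under weaker controls

Let $u=\|v\|<(1-\eta)\mu$, and put $r=(\alpha\epsilon)^{1/2}$. By (18), $u\le\mu\le C\alpha r^2$. We construct an escaping tracer by a shooting argument in the manner of Ważewski (1947). No assumption is made on the shape of a possible barrier.

For either graph $\varphi=\varphi^\pm$ define
$$z=x-\varphi,\qquad E=a(s)z,\qquad Z=E/a(\sigma)=z\,[1+O(r^2)].$$
We call $\{\sigma\le0,\ |Z^-|\le r\}$ the entrance tube and $\{\sigma\ge0,\ |Z^+|\le r\}$ the exit tube. In either tube, Eq. (1) gives $\dot s=\cos p+O(r)$, hence $\dot\sigma=J+O(r)$, and
$$\dot z=T[\sin(x+p)-\sin(\varphi+p)]-\varphi_s[\cos(x+p)-\cos(\varphi+p)]+v_1-\varphi_sv_2/a .$$
By (11) this equals $[T\dot s+O(\alpha r)]z+v_1+O(ru)$. With $\gamma=C\alpha r$, it follows that
$$\Big|\frac{dE}{d\sigma}\Big|\le\gamma|E|+(1+Cr)\frac uJ\,a(\sigma),\qquad \frac{dZ}{d\sigma}=T(\sigma)Z+O(\alpha r^2). \tag{22}$$
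The effect of the control in one tube is measured by
$$E_*=(1+Cr)\frac uJ\int_0^\infty a(\sigma)e^{\gamma\sigma}d\sigma=[1+O(r)]\frac{\pi u}{2J}.$$
At $\sigma=0$ we have $E^+=E^-+\Delta$. By (14), (15) and (17), for small $\delta$,
$$\max_t\Delta(0,t)=-\min_t\Delta(0,t)=[1+O(r)]\frac{\pi\mu}J>2E_*. \tag{23}$$
We follow a tracer through three successive regions.

*Entrance tube.* Suppose the tracer starts at $\sigma_0<0$ with $|Z|\le r/2$. By the second relation in (22), $|Z|$ increases by at most $Cr^2$. The tracer therefore stays in the tube and crosses $\sigma=0$ transversally. The first relation and Gronwall's inequality give, at the crossing,
$$|E^-|\le E_*+r\,a(\sigma_0)e^{\gamma|\sigma_0|}=E_*+o(1)\qquad(\sigma_0\to-\infty). \tag{24}$$

*Exit tube.* If $\sigma_0$ is sufficiently negative, the tracer enters this tube with $|Z^+|\le Cr^2$. By (22), it cannot reach the sides $Z=\pm r$ while $\alpha\sigma\le1$. For $\alpha\sigma\ge1$, the flow crosses these sides transversally and outwards.

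If $E^+>E_*$ at $\sigma=0$, then (22) gives $E^+e^{\gamma\sigma}\ge E^+(0)-E_*>0$. Since $e^{-\gamma\sigma}/a(\sigma)\to\infty$, the tracer leaves through the right side. If $E^+<-E_*$, it leaves through the left side.

*Upper wall.* Let $x_1=\varphi^+|_{y=\pi}$ and $x_2=\pi+\varphi^-|_{y=0}$. Both are periodic solutions of the wall equation $\dot x=\alpha\sin(x+p)$. For any other solution $x$,
$$\frac d{dt}\ln\Big|\sin\frac{x-x_i}2\Big|=\frac\alpha2\,[\cos(x+p)+\cos(x_i+p)].$$
Consider a tracer that leaves the exit tube on the right. Since $|\dot s|\le2$, it obeys the wall equation with error $O(\mu)$ for any prescribed duration, provided it leaves close enough to the wall. While $x_1+r/8\le x\le x_2-r/8$, we therefore have
$$\frac d{dt}\left[\ln\frac{\sin\frac12(x-x_1)}{\sin\frac12(x_2-x)}-\alpha\beta\right]=\alpha\,[J+O(r)]>0 .$$
The tracer starts at distance about $r$ from $x_1$, and $\alpha\beta=O(r^2)$. So it cannot return to $x_1+r/8$, and it reaches $x_2-r/8$ within a time $t_*$ independent of the tracer.

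It is then in the entrance tube of the next roll boundary, which is the image of the first entrance tube under the symmetry (6). At time $t_*$ after its exit, it is still in that tube with $|Z|\le r/2$. The symmetry preserves the form of Eq. (1) and the value of $\|v\|$, so the same estimates hold at every roll boundary.

We now argue by induction, labelling tracers by their initial point on the curve $x=\varphi^-(y,0)$. At step $j$ we require a half-open interval $I_j$ of labels and a continuous function $t_j\ge0$ on $I_j$ such that:

- at time $t_j$, each tracer lies in the entrance tube near $x=j\pi$, with $|Z|\le r/2$;
- its coordinate $\sigma$ in that tube, at time $t_j$, tends to $-\infty$ at the open end of $I_j$.

For $j=0$, take $t_0=0$ and $0<y\le\pi/3$.

Given $I_j$, the time at which a tracer crosses $\sigma=0$ is continuous in the label and tends to infinity at the open end. Every phase of the forcing is therefore attained arbitrarily near that end. By (23) and (24), there are labels $\lambda_\pm$ near that end with $\pm E^+>E_*$ at the crossing. These two tracers leave the exit tube on the right and on the left, respectively.

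Between $\lambda_+$ and $\lambda_-$, the labels leaving on each side form disjoint open sets. Let $\lambda_0$ be the first label, starting from $\lambda_+$, that does not leave on the right. It cannot leave on the left, so it never leaves.

As labels approach $\lambda_0$ from the side of $\lambda_+$, their exit times vary continuously and tend to infinity. Their exit points therefore approach the wall. A short interval of such labels, open at $\lambda_0$, can be taken as $I_{j+1}$, with $t_{j+1}$ equal to the exit time plus $t_*$.

Each $I_{j+1}$ has compact closure in $I_j$, so some label belongs to all the intervals. This tracer passes near $x=j\pi$ for every $j\ge0$, which proves (d).

## 3 Conclusion

For small $\alpha\epsilon$, the least control velocity that stops transport along the oscillating rolls is asymptotic to the splitting amplitude $\mu$. The cost $\alpha^2\epsilon$ of earlier exact controls is thereby reduced to $O(\epsilon e^{-\pi/(2\alpha J)})$. In the norm used here, allowing the control to depend on $x$, or to be aperiodic or compressible, brings no further gain at leading order. For $\epsilon<\pi/2$, a constant multiple of the same cost closes every roll, with no net flow and no forcing near the walls.

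The optimality in terms of $\mu$ holds at finite amplitude, away from the zeros of $\mathcal J_0$. The closed formula (2) requires small $\epsilon$; for larger $\epsilon$, part (a) gives only an upper bound on $\mu$. The threshold $\delta$ has not been computed, and no claim is made that the motion inside the closed rolls is regular.
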